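\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Intersection of $n$ normal subgroups]{Intersection of $n$ normal
subgroups and the $n$-th homotopy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a two-dimensional complex $K$ be covered by subcomplexes
$K_1,\dots,K_n$ whose intersection is $K^1$, and let $R_i$ be the kernel of
$\pi_1(K^1)\to\pi_1(K_i)$. For every $n\geq2$, with no condition on the
$R_i$, we construct a natural homomorphism of $\pi_1(K)$-modules
$$
\pi_n(K)\to\frac{R_1\cap\dots\cap R_n}
{\prod_{I}[\bigcap_{i\in I}R_i,\bigcap_{j\notin I}R_j]}.
$$
It yields a proof of a conjecture of Baues and Mikhailov, who treated $n=3$.
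When the $K_i$ meet pairwise in $K^1$, the map lifts to a group defined by
symmetric commutator subgroups. If unions of at most $n-2$ of the $K_i$ are
aspherical, the lift fits into an $n$-dimensional version of the
Gutierrez--Ratcliffe exact sequence. For $n=3$ we describe its kernel and
cokernel without asphericity assumptions, the latter in terms of third
homology of groups.
\end{abstract}
\maketitle

\section{Introduction}

An intersection of normal subgroups is usually larger than the product of the
commutator subgroups which it obviously contains. In several situations the
difference is a homotopy group. For four or more subgroups, the known
statements of this kind require the subgroups to be in special position. The
aim of this paper is to give one which does not.

We fix some notation. Put $[n]=\{1,\dots,n\}$ and $(i)=[n]\setminus\{i\}$. For
normal subgroups $R_1,\dots,R_n$ of a group $G$, where $n\geq 2$, put
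$$
I_n(G,R_1,\dots,R_n)=\frac{R_1\cap\dots\cap R_n}{C},\qquad
C=\prod_{\emptyset\neq I\subsetneq[n]}
\Big[\bigcap_{i\in I}R_i,\bigcap_{j\notin I}R_j\Big].
$$
For nonempty $I\subseteq[n]$, the {\it symmetric commutator subgroup} $S_I$ is
the product of the subgroups $[\dots[R_{i_1},R_{i_2}],\dots,R_{i_k}]$ over all
orderings $i_1,\dots,i_k$ of $I$. In this introduction $K$ is a connected
two-dimensional CW-complex with subcomplexes $K_i$ such that
$$
K=K_1\cup\dots\cup K_n,\qquad K^1=K_1\cap\dots\cap K_n,
$$
and $F=\pi_1(K^1)$, $R_i=\ker\{F\to\pi_1(K_i)\}$, $K_I=\bigcup_{i\in I}K_i$.
We start from the following results.

\medskip\noindent
1. (The sequence of Gutierrez and Ratcliffe, \cite{GR}) For $n=2$ the sequence
\begin{equation}\label{gr}
\pi_2(K_1)\oplus\pi_2(K_2)\to\pi_2(K)\to\frac{R_1\cap R_2}{[R_1,R_2]}\to0
\end{equation}
is exact.

\medskip\noindent
2. (Wu's formula and the conjecture of Baues and Mikhailov, \cite{Wu},
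\cite{BM}) Let $\bar S_n$ be the standard complex of the presentation
\begin{equation}\label{wu}
\langle x_1,\dots,x_{n-1}\mid x_1,\dots,x_{n-1},(x_1\cdots x_{n-1})^{-1}\rangle,
\end{equation}
with one 2-cell in each of the $n$ subcomplexes. It is homotopy equivalent to
$S^2$, and Wu's formula identifies its group $I_n$ with $\pi_n(S^2)$. Baues
and Mikhailov conjectured that substituting into the word which represents
$\alpha\in\pi_n(S^2)$ gives a well-defined function
$$
\alpha_*:\pi_2(K)\Big/\sum_i\im\pi_2(K_i)\to I_n(F,R_1,\dots,R_n)
$$
for every $K$. The precise statement is recalled in \ref{conjsec}. Their main
theorem establishes this for $n=3$ and derives from it a natural homomorphism
$\pi_3(K)\to I_3$. They leave $n\geq4$ open.

\medskip\noindent
3. (The theorems of Ellis--Mikhailov and Li--Wu, \cite{EM}, \cite{LW}) A tuple
of normal subgroups is called {\it connected} if it has at most two members,
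or if
$$
\Big(\bigcap_{i\in I}R_i\Big)\prod_{j\in I'}R_j=
\bigcap_{i\in I}\Big(R_i\prod_{j\in I'}R_j\Big)
\quad\text{whenever } |I|\geq2,\ |I'|\geq1.
$$
Let $\mathcal X$ be the homotopy colimit of the spaces
$B(G/\prod_{i\in I}R_i)$, $I\subsetneq[n]$. Ellis and Mikhailov proved that
$\pi_n(\mathcal X)\cong I_n$ if all subtuples of length $n-1$ are connected.
Under this hypothesis, which is empty only for $n\leq3$, one gets a map
$\pi_n(K)\to I_n$ by mapping $K$ to $\mathcal X$. Li and Wu deduced that
$\pi_n(K)\cong(R_1\cap\dots\cap R_n)/S_{[n]}$ if the $K_i$ meet pairwise in
$K^1$ and all $K_I$ with $|I|\leq n-1$ are aspherical. Their theorem applies
to spaces of any dimension.

\medskip
Besides $I_n$ we shall use the group
$$
J_n(G,R_1,\dots,R_n)=\frac{S_{(1)}\cap\dots\cap S_{(n)}}{S_{[n]}},
$$
which has an evident map to $I_n$. One has $J_2=I_2$ and
$$
J_3=\frac{[R_1,R_2]\cap[R_2,R_3]\cap[R_3,R_1]}
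{[[R_1,R_2],R_3]\,[[R_2,R_3],R_1]\,[[R_3,R_1],R_2]}.
$$
Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $n\geq2$.

{\rm(i)} There is a natural homomorphism of $\pi_1(K)$-modules
$$
\Phi:\pi_n(K)\to I_n(F,R_1,\dots,R_n),
$$
which is an isomorphism for $\bar S_n$. The Baues--Mikhailov conjecture holds,
with $\alpha_*(a)=\Phi(a\circ\alpha)$, and $\alpha_*$ is polynomial of degree
at most $n-1$.

{\rm(ii)} If $K_i\cap K_j=K^1$ for $i\neq j$, then $\Phi$ lifts to a natural
homomorphism $\Psi:\pi_n(K)\to J_n$, and the functions $\alpha_*$ lift to
$J_n$ as well.

{\rm(iii)} If, in addition, the $K_I$ with $|I|\leq n-2$ are aspherical, then
the sequence
$$
\bigoplus_{i=1}^n\pi_n(K_{(i)})\to\pi_n(K)\xrightarrow{\ \Psi\ }
J_n(F,R_1,\dots,R_n)\to0
$$
is exact.}

\medskip
This is contained in Theorems \ref{main}, \ref{exact} and \ref{conj}, the
first two of which hold for complexes of any dimension. For $n=3$ the map
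$\Phi$ is that of \cite{BM} up to sign, and $\Psi$ can be nonzero when $\Phi$
vanishes. For $n=4$ we give an example in which $\Phi$ does not factor through
$\pi_4(\mathcal X)$, so the colimit of \cite{EM} cannot produce it. Part (iii)
reduces to (\ref{gr}) for $n=2$. In contrast with \cite{LW}, it asks nothing
of the unions of $n-1$ subcomplexes.

Some hypothesis in (iii) is necessary. In Section 5 we determine what happens
without it for $n=3$. In particular, with $R=R_1R_2R_3$ and
$\{i,j,k\}=\{1,2,3\}$, the cokernel of $\Psi$ is
\begin{equation}\label{H}
\mathcal H=\bigoplus_{i=1}^3
\frac{H_3(R/R_i)}{\im H_3(R_iR_j/R_i)+\im H_3(R_iR_k/R_i)}.
\end{equation}

The idea is to replace the homotopy colimit $\mathcal X$ by the homotopy {\it
limit} $L$ of the spaces $K_I$, $I\neq\emptyset$. The space $L$ contains
$\Omega^{n-1}K$, and its fundamental group can be computed with no
connectivity hypothesis on the subgroups. Such limits are familiar from the
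higher Blakers--Massey theorem \cite{Go}. Our computation of $\pi_1(L)$ is
close to the results of Brown--Loday \cite{BL} and Ellis--Steiner \cite{ES} on
cubes of spaces, and to the description of $\pi_1$ of the Goodwillie tower by
Biedermann and Dwyer \cite{BD}. We prove it directly with simplicial groups,
by extending a lemma of Wu on kernels of projections.

\section{The category $\mathcal C_n$}

\subsection{}
Let $n\geq2$ and let $T$ be the set of nonempty proper subsets of $[n]$. An
{\it $n$-cover} is a pointed CW-complex $X$ with connected subcomplexes
$A\ni *$ and $Y_t$ $(t\in T)$ such that
$$
X=\bigcup_{t\in T}Y_t,\qquad Y_s\cap Y_t=A\quad(s\neq t),
$$
and all the maps $\pi_1(A)\to\pi_1(Y_t)$ are onto. For $I\subseteq[n]$ put
$$
T_I=\{t\in T\mid t\cap I\neq\emptyset\},\qquad X_I=A\cup\bigcup_{t\in T_I}Y_t,
$$
and write $T_i$, $X_i$ when $I=\{i\}$. Then $X=\bigcup X_i$ and
$A=\bigcap X_i$. We use the notation
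$$
G=\pi_1(A),\qquad Q_t=\ker\{G\to\pi_1(Y_t)\},\qquad R_i=\ker\{G\to\pi_1(X_i)\}.
$$
By van Kampen's theorem, $R_i=\prod_{t\ni i}Q_t$ and
$\pi_1(X_I)=G/\prod_{i\in I}R_i$.

The $n$-covers form a category $\mathcal C_n$, whose morphisms are the pointed
maps $f:X\to X'$ with $f(X_i)\subseteq X'_i$ for all $i$. Such a map takes $A$
to $A'$, so $I_n$ and $J_n$ are functors on $\mathcal C_n$. We denote their
values by $I_n(X)$ and $J_n(X)$. As in \cite{LW}, we call $X$ an {\it
$n$-partition} if $X_i\cap X_j=A$ for $i\neq j$, that is, if $Y_t=A$ for
$|t|>1$. In that case $X_I$ is an $|I|$-partition whenever $|I|\geq2$.

The tuples $\bar K=(K,K_1,\dots,K_n)$ of the introduction are the objects of
the category $\mathcal K_n$ of \cite{BM}. Each of them is an $n$-cover: take
$A=K^1$, and let $Y_t$ consist of $K^1$ and the 2-cells which lie in $K_i$
exactly for $i\in t$.

\subsection{}
Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The symmetric
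commutator subgroups $S_U=S_U(N)$ of a finite family $N=(N_t)$ of normal
subgroups of a group $E$ are given recursively by
$$
S_\emptyset=E,\qquad S_{\{t\}}=N_t,\qquad
S_U=\prod_{s\in U}[S_{U\setminus\{s\}},N_s]\quad(|U|\geq2).
$$
They are normal. Deleting an entry from an iterated commutator of normal
subgroups can only enlarge it, so $S_V\subseteq S_U$ for $U\subseteq V$. For
disjoint nonempty $U,V$ one has (cf. \cite{LW})
\begin{equation}\label{comm}
[S_U,S_V]\subseteq S_{U\cup V}.
\end{equation}
Indeed, this holds by definition for $|V|=1$. The general case follows by
induction on $|V|$ from the three subgroup lemma, which for
$V=V'\sqcup\{s\}$ gives
$$
[S_U,[S_{V'},N_s]]\subseteq[[S_U,S_{V'}],N_s]\,[[S_U,N_s],S_{V'}].
$$

For the family $(R_i)$ we have $[S_{(i)},R_i]\subseteq S_{[n]}$, and
$\bigcap_jS_{(j)}$ lies in every $R_i$. Hence $J_n$ is abelian, and
conjugation makes it a $G/R_1\cdots R_n$-module. Since $S_{[n]}\subseteq C$,
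there is a natural module homomorphism $J_n\to I_n$.

\section{The space $L$ and the homomorphisms $\Phi$ and $\Psi$}

\subsection{}
We need two lemmas on idempotent endomorphisms. For projections of a free
group which kill subsets of a basis, the first is due to Wu \cite{Wu}. The
second is Moore's argument showing that simplicial groups are Kan complexes.

\begin{lemma}\label{idem}
Let a group $E$ be generated by subgroups $B_t$, $t\in T$. For each $t$ let
$e_t$ be an idempotent endomorphism of $E$ which maps $B_t$ into itself and is
the identity on $B_s$ for $s\neq t$. Then the $e_t$ commute. If
$N_t=\ker e_t$ and $\varepsilon_i=\prod_{t\in T_i}e_t$, then
$$
\bigcap_{i=1}^n\ker\varepsilon_i=\prod_US_U(N),
$$
where $U$ runs over the subsets of $T$ which meet every $T_i$.
\end{lemma}

\begin{proof}
The maps $e_se_t$ and $e_te_s$ agree on each generating subgroup. So the $e_t$
commute, and they preserve all $N_s$ and all $S_U$. We claim that
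\begin{equation}\label{claim}
e_t(g)\equiv g\mod S_{U\cup\{t\}}\qquad\text{for } g\in S_U,\ t\notin U.
\end{equation}
It is enough to check this on generators of $S_U$. We use induction on $|U|$.
For $U=\emptyset$ the claim says that $g^{-1}e_t(g)\in N_t$, which is clear.

Let $U=\{s\}$. Modulo the normal closure of $B_s\cap N_s$, the map $e_s$ fixes
the generators of $E$, and hence all its elements. So this normal closure is
$N_s$. For $p\in B_s\cap N_s$ and $h\in E$ we have
$$
e_t(p^h)=p^{e_t(h)}=(p^h)^{h^{-1}e_t(h)}\equiv p^h\mod[N_s,N_t].
$$

Let $|U|\geq2$, and consider a generator $[u,v]$ with
$u\in S_{U\setminus\{s\}}$ and $v\in N_s$. By induction $e_t(u)=uu'$ and
$e_t(v)=vv'$, where $u'\in S_{(U\setminus\{s\})\cup\{t\}}$ and
$v'\in S_{\{s,t\}}$. By (\ref{comm}), modulo $S_{U\cup\{t\}}$ the element $u'$
centralizes $N_s$ and the element $v'$ centralizes $S_{U\setminus\{s\}}$.
Therefore
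$$
[uu',vv']=[u,vv']^{u'}[u',vv']\equiv[u,vv']=[u,v'][u,v]^{v'}\equiv[u,v].
$$
This proves (\ref{claim}).

Let $M_k$ be the product of the $S_U$ for which $U$ meets each of
$T_1,\dots,T_k$, so that $M_0=E$. Take such a $U$, with $k<n$, and take
$t\in T_{k+1}$. If $t\in U$, then $S_U\subseteq M_{k+1}$. If $t\notin U$, then
$S_{U\cup\{t\}}\subseteq M_{k+1}$ and (\ref{claim}) applies. Thus $e_t$
induces the identity of $M_k/M_{k+1}$, and hence so does $\varepsilon_{k+1}$.
It follows that $M_k\cap\ker\varepsilon_{k+1}\subseteq M_{k+1}$, whence
$\bigcap\ker\varepsilon_i\subseteq M_n$. Conversely, if $t\in U\cap T_i$, then
$S_U\subseteq N_t\subseteq\ker\varepsilon_i$.
\end{proof}

\begin{lemma}\label{fill}
Let $\varepsilon_1,\dots,\varepsilon_m$ be commuting idempotent endomorphisms
of a group, and let $g_j\in\im\varepsilon_j$ satisfy
$\varepsilon_j(g_k)=\varepsilon_k(g_j)$ for all $j,k$. Then there is an
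element $g$ with $\varepsilon_j(g)=g_j$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon_j(g)=g_j$ for $j<k$, and put
$g'=g\,\varepsilon_k(g)^{-1}g_k$. Then $\varepsilon_k(g')=g_k$, and
$\varepsilon_j(g')=g_j\varepsilon_k(g_j)^{-1}\varepsilon_j(g_k)=g_j$ for
$j<k$. The lemma follows by induction on $k$.
\end{proof}

\subsection{}
Let $\Delta$ be the $(n-1)$-simplex with vertex set $[n]$, and let $\Delta_I$
be the face spanned by $I$. For an $n$-cover $X$ put
$$
L=L(X)=\{f:\Delta\to X\mid f(\Delta_I)\subseteq X_I
\text{ for all } I\neq\emptyset\}.
$$
Let $c:A\to L$ be the inclusion of the constant maps, and take $c(*)$ as the
base point. The nerve of the poset of nonempty subsets of $I$ is the
barycentric subdivision of $\Delta_I$. Hence $L=\holim_{I\neq\emptyset}X_I$,
and $c$ is the canonical map from $X_\emptyset=A$.

\begin{prop}\label{pione}
The homomorphism $c_*:G\to\pi_1(L)$ is onto, with kernel
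$$
D=\prod_US_U(Q),
$$
where $U$ runs over the subsets of $T$ whose union is $[n]$. One has
$D\subseteq C$. If $X$ is a partition, then $D=S_{[n]}(R)$.
\end{prop}

We use the following standard facts.

(A) Kan's loop group functor, from reduced simplicial sets to simplicial
groups, is a natural model of the loop space and preserves colimits. Its
values are degreewise free, and an inclusion of simplicial sets induces in
each degree an inclusion of bases \cite[Ch.~V]{GJ}.

(B) Simplicial groups form a model category, with the weak equivalences and
fibrations of the underlying simplicial sets. A homomorphism is surjective if
and only if it is a fibration which is surjective on $\pi_0$
\cite[Ch.~II, \S3]{Q}.

(C) Homotopy limits commute with looping and are invariant under objectwise
weak equivalences. If $(Z_I)_{\emptyset\neq I\subseteq[n]}$ is a diagram of
Kan complexes in which every map $Z_I\to\lim_{I'\supsetneq I}Z_{I'}$ is a
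fibration, then $\lim Z_I\to\holim Z_I$ is a weak equivalence
\cite[Chs.~18, 19]{Hir}.

\begin{proof}[Proof of Proposition \ref{pione}]
{\it Step 1: a model for the cube $(\Omega X_I)$.} Replace $A$ and $Y_t$ by
the simplicial sets of their singular simplices with all vertices at the base
point. Let $H$ and $H_t$ be the loop groups of these simplicial sets. For
$U\subseteq T$ let $H_U$ be the free product of the $H_t$, $t\in U$,
amalgamated over $H$, with $H_\emptyset=H$. By (A) and the gluing lemma, $H_U$
is a model of the loop space of $A\cup\bigcup_{t\in U}Y_t$, naturally in $U$.

Factor each inclusion $H\to H_t$ as a trivial cofibration $H\to E_t$ followed
by a fibration $p_t:E_t\to H_t$. The map $G\to\pi_1(Y_t)$ is onto, so $p_t$ is
surjective by (B). Let $E(U)$ be the free product, amalgamated over $H$, of
the $H_t$ for $t\in U$ and the $E_t$ for $t\notin U$. Put $E=E(\emptyset)$.
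The $p_t$ induce surjections $E(U)\to E(V)$ for $U\subseteq V$. The map
$H_U\to E(U)$ is natural in $U$. It is a weak equivalence, because it is a
composite of pushouts of trivial cofibrations. Therefore $c_*$ is identified
with
\begin{equation}\label{model}
G=\pi_0(E)\to\pi_0\big(\holim_{I\neq\emptyset}E(T_I)\big).
\end{equation}

{\it Step 2: the homotopy limit is a quotient of $E$.} Fix a simplicial degree
$d$. By (A), the group $(H_t)_d$ is the free product of $H_d$ and a free
group. So $p_t$ has, in degree $d$, a section $\sigma_t$ compatible with the
maps from $H_d$. Let $e_t$ be the endomorphism of $E_d$ which equals
$\sigma_tp_t$ on the factor $(E_t)_d$ and is the identity on the other
factors. These endomorphisms satisfy the hypotheses of Lemma \ref{idem}. We do
not need them to commute with the simplicial operators.

The sections identify $E(T_I)_d$ with the image of
$\prod_{i\in I}\varepsilon_i$ in $E_d$, and the map from $E(T_I)_d$ to
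$E(T_{I\cup\{j\}})_d$ with $\varepsilon_j$. Apply Lemma \ref{fill} to this
image and the endomorphisms $\varepsilon_j$, $j\notin I$. It shows that
$$
E(T_I)\to\lim_{I'\supsetneq I}E(T_{I'})
$$
is surjective for every $I\subseteq[n]$. By (B) and (C), the homotopy limit in
(\ref{model}) may be replaced by the limit. By the case $I=\emptyset$, this
limit is $E/M$, where
$$
M=\bigcap_{i=1}^n\ker\{E\to E(T_i)\}.
$$

{\it Step 3: the kernel.} We now know that $c_*$ is onto and that its kernel
is the image of the degree zero part of $M$ under the surjection
$E_0\to\pi_0(E)=G$. By Lemma \ref{idem}, that part is $\prod_US_U(N)$. Here
$U$ runs over the subsets of $T$ with union $[n]$, and
$N_t=\ker\{E_0\to E(\{t\})_0\}$. Since $E\to E(\{t\})$ is surjective and
$\pi_0E(\{t\})=\pi_1(Y_t)$, the image of $N_t$ in $G$ is $Q_t$. Hence
$\ker c_*=D$.

A set $U\subseteq T$ with union $[n]$ has at least two members, and for
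$t\in U$ we have
$$
Q_t\subseteq\bigcap_{i\in t}R_i,\qquad
S_{U\setminus\{t\}}(Q)\subseteq\bigcap_{s\in U\setminus\{t\}}Q_s
\subseteq\bigcap_{j\notin t}R_j.
$$
Thus $S_U(Q)\subseteq C$. For a partition, $Q_{\{i\}}=R_i$ and $Q_t=1$ for
$|t|>1$. So only the set $U$ of all singletons contributes, and
$D=S_{[n]}(R)$.
\end{proof}

\subsection{}
From now on $S_I$ means $S_I(R)$. The maps $\Delta\to X$ which send
$\partial\Delta$ to the base point form a subspace $\Omega^{n-1}X$ of $L$.
Define
\begin{equation}\label{psi}
\psi:\pi_n(X)=\pi_1(\Omega^{n-1}X)\to\pi_1(L)\cong G/D.
\end{equation}

\begin{theorem}\label{main}
For every $n$-cover $X$, the map $\psi$ induces a natural homomorphism of
$\pi_1(X)$-modules $\Phi:\pi_n(X)\to I_n(X)$. If $X$ is a partition, then
$\psi$ takes values in $J_n(X)$ and defines a natural module homomorphism
$\Psi:\pi_n(X)\to J_n(X)$ which lifts $\Phi$.
\end{theorem}

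\begin{proof}
The space $L$, its subspace $\Omega^{n-1}X$ and the map $c$ are functorial on
$\mathcal C_n$, so $\psi$ is natural. Evaluation at the vertex $i$ is a map
$L\to X_i$. It induces the projection $G/D\to G/R_i$ and is constant on
$\Omega^{n-1}X$. Hence $\psi$ takes values in $(\bigcap R_i)/D$. Since
$D\subseteq C$, this group maps onto $I_n(X)$, and we get $\Phi$.

Let $u:\Delta\times[0,1]\to X$ send the boundary to the base point, and let
$\gamma$ be a loop in $A$. The action of $\gamma$ on $[u]\in\pi_n(X)$ is
realized by a homotopy $u_\tau$ which sends the boundary to the point
$\gamma(\tau)$. This point lies in every $X_I$, so $u_\tau$ is a loop in $L$
based at $c(\gamma(\tau))$. We obtain a free homotopy of loops in $L$ along
$c\circ\gamma$. Hence $\psi$ carries the action of $\gamma$ to conjugation by
$\gamma$. As $G\to\pi_1(X)$ is onto, $\Phi$ is a module homomorphism.

Let $X$ be a partition. Restriction to the facet $\Delta_{(i)}$ is a map
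$L(X)\to L(X_{(i)})$, where for $n=2$ we read $L(X_j)=X_j$. It commutes with
$c$. By Proposition \ref{pione} it therefore induces the projection
$G/S_{[n]}\to G/S_{(i)}$. It is constant on $\Omega^{n-1}X$, so the image of
$\psi$ lies in $S_{(i)}/S_{[n]}$ for every $i$.
\end{proof}

\section{The exact sequence and proof of the conjecture for all $n$}

\subsection{}
For a partition $X$ and an integer $m$, consider the conditions
\begin{align*}
(\mathrm a_m)\qquad&\pi_{|I|+1}(X_I)=0\quad\text{for } 1\leq|I|\leq m,\\
(\mathrm b_m)\qquad&\pi_{|I|}(X_I)=0\quad\text{for } 2\leq|I|\leq m.
\end{align*}
Both hold if the $X_I$ with $1\leq|I|\leq m$ are aspherical.

\begin{theorem}\label{exact}
Let $X$ be an $n$-partition.

{\rm(1)} Under $(\mathrm a_{n-2})$, the kernel of $\Psi$ is the sum of the
images of the groups $\pi_n(X_{(i)})$.

{\rm(2)} Under $(\mathrm a_{n-2})$ and $(\mathrm b_{n-2})$, there is an exact
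sequence
$$
\bigoplus_{i=1}^n\pi_n(X_{(i)})\to\pi_n(X)\xrightarrow{\ \Psi\ }J_n(X)\to0.
$$

{\rm(3)} Under $(\mathrm a_{n-1})$ and $(\mathrm b_{n-1})$, one has
$J_n(X)=(\bigcap R_i)/S_{[n]}=I_n(X)$, and $\Psi=\Phi$ is an isomorphism.
\end{theorem}

When all proper unions are aspherical, (3) recovers the formula of \cite{LW}
quoted in the introduction.

\begin{proof}
For $0\leq k\leq n$ let $L_k=L_k(X)$ be the space of maps
$f:\bigcup_{|I|\leq k}\Delta_I\to X$ with $f(\Delta_I)\subseteq X_I$. Thus
$L_0$ is a point, $L_1=\prod X_i$ and $L_n=L$. The restriction
$L_k\to L_{k-1}$ is a pullback of the product of the fibrations
$\Map(\Delta_I,X_I)\to\Map(\partial\Delta_I,X_I)$ with $|I|=k$. So we have
fibre sequences over the base points
\begin{equation}\label{tower}
\prod_{|I|=k}\Omega^{k-1}X_I\to L_k\to L_{k-1}.
\end{equation}
For $k=n$ this gives, with no hypothesis on $X$, an exact sequence
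\begin{equation}\label{top}
\pi_2(L_{n-1})\xrightarrow{\ \partial\ }\pi_n(X)\xrightarrow{\ \psi\ }
G/S_{[n]}\to\pi_1(L_{n-1}).
\end{equation}
By induction along (\ref{tower}), condition $(\mathrm a_m)$ implies that
$\pi_2(L_m)=0$. In the same way, for $m\geq1$, condition $(\mathrm b_m)$
implies that $\pi_1(L_m)\to\pi_1(L_1)=\prod G/R_i$ is injective.

(1) The fibre of $L_{n-1}\to L_{n-2}$ is $\prod_i\Omega^{n-2}X_{(i)}$. The
part of $L$ lying over the $i$-th factor consists of the maps which send all
facets other than $\Delta_{(i)}$ to the base point. It is the pullback of the
path fibration over $\Omega^{n-2}X$ along the inclusion
$\Omega^{n-2}X_{(i)}\to\Omega^{n-2}X$. Hence, for any partition, the composite
\begin{equation}\label{faces}
\bigoplus_i\pi_n(X_{(i)})\to\pi_2(L_{n-1})\xrightarrow{\ \partial\ }\pi_n(X)
\end{equation}
is induced on each summand, up to sign, by the inclusion. Under
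$(\mathrm a_{n-2})$ the first map is onto, since $\pi_2(L_{n-2})=0$. Now (1)
follows from (\ref{top}).

(2) Let $g\in J_n(X)\subseteq\pi_1(L)$, and let $g'$ be its image in
$\pi_1(L_{n-1})$. By (\ref{top}) we must show that $g'=1$. The image of $g$ in
$\prod G/R_i$ is trivial. By $(\mathrm b_{n-2})$, so is its image in
$\pi_1(L_{n-2})$. Therefore $g'$ comes from an element $(u_i)$ of
$\prod_i\pi_{n-1}(X_{(i)})$, the fundamental group of the fibre.

The restriction $L_{n-1}(X)\to L(X_{(i)})$ acts on this fibre as the $i$-th
projection. So it takes $g'$ to the image of $u_i$ under
\begin{equation}\label{facet}
\pi_{n-1}(X_{(i)})\to\pi_1(L(X_{(i)}))=G/S_{(i)}.
\end{equation}
This image is trivial, because $g\in S_{(i)}/S_{[n]}$. The map (\ref{facet})
is injective, because $\pi_2(L_{n-2}(X_{(i)}))=0$ by $(\mathrm a_{n-2})$.
Hence all $u_i$ are trivial and $g'=1$.

(3) By (1) and $(\mathrm a_{n-1})$, the map $\psi$ is injective. By
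(\ref{top}) and $(\mathrm b_{n-1})$, its image is the kernel of
$G/S_{[n]}\to\prod G/R_i$, which is $(\bigcap R_i)/S_{[n]}$. The image lies in
$J_n(X)$, so these two groups coincide. The same argument applies to each
partition $X_I$ with $2\leq|I|\leq n-1$. As $\pi_{|I|}(X_I)=0$, it gives
$\bigcap_{i\in I}R_i=S_I$. Then $C=S_{[n]}$ by (\ref{comm}).
\end{proof}

\noindent{\bf Remark.} For an arbitrary partition, the kernels of the maps
$\pi_1(L)\to\pi_1(L_k)$, $1\leq k\leq n-1$, form a normal series descending
from $(\bigcap R_i)/S_{[n]}$ to $\im\Psi$. By (\ref{tower}), its factors are
subquotients of the groups $\bigoplus_{|I|=k}\pi_k(X_I)$, $2\leq k\leq n-1$.

\subsection{}\label{conjsec}
Any $n-1$ of the relators in (\ref{wu}) form a basis of the free group. So all
proper unions in $\bar S_n$ are homotopy equivalent to graphs, and Theorem
\ref{exact}(3) gives Wu's formula in the form
\begin{equation}\label{ident}
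\Phi=\Psi:\pi_n(S^2)\xrightarrow{\ \cong\ }I_n(\bar S_n)=J_n(\bar S_n).
\end{equation}

In $\mathcal K_n$, a morphism $f:\bar S_n\to\bar K$ is a pointed map of
1-skeleta which extends to a morphism of covers $\bar f$. On fundamental
groups it amounts to a choice of elements $r_i\in R_i$ with $r_1\cdots r_n=1$,
where $r_i=f(x_i)$ for $i<n$. Put
$$
P(\bar K)=\pi_2(K)\Big/\sum_i\im\pi_2(K_i).
$$
By \cite[Section 3]{BM}, the class $q(f)\in P(\bar K)$ of $\bar f$ depends
only on $f$, and every element of $P(\bar K)$ has the form $q(f)$. Conjecture
1 of \cite{BM} asserts that for every $\alpha\in\pi_n(S^2)=I_n(\bar S_n)$
there is a function $\alpha_*:P(\bar K)\to I_n(\bar K)$ such that
\begin{equation}\label{bm}
\alpha_*(q(f))=f_*(\alpha)\qquad\text{for all } f.
\end{equation}
This is a statement about all elements of $I_n(\bar S_n)$, so the choice of
identification with $\pi_n(S^2)$ does not affect it. We use (\ref{ident}).

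We also need Hilton's theorem \cite{Hi}. For a finite wedge of 2-spheres, it
says that $\pi_n$ is the direct sum of groups $\pi_n(S^{k+1})$, one for each
basic Whitehead product of weight $k\geq 1$ in the inclusions of the spheres.
Each summand is embedded by composition with the corresponding product.

\begin{theorem}\label{conj}
Conjecture 1 of \cite{BM} holds for all $n\geq2$, with
$$
\alpha_*(a)=\Phi(a\circ\alpha),\qquad a\in\pi_2(K).
$$
If $\bar K$ is a partition, then $a\mapsto\Psi(a\circ\alpha)$ defines a
function $P(\bar K)\to J_n(\bar K)$, and (\ref{bm}) holds already in
$J_n(\bar K)$. Both functions are polynomial of degree at most $n-1$, that is,
\begin{equation}\label{poly}
\sum_{I\subseteq[n]}(-1)^{|I|}\alpha_*\Big(\sum_{i\in I}a_i\Big)=0
\qquad\text{for all } a_1,\dots,a_n.
\end{equation}
\end{theorem}

\begin{proof}
We give the proof for $\Phi$. For partitions it applies word for word to
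$\Psi$.

Let $a\in\pi_2(K)$ and $b\in\pi_2(K_i)$. Form $K'=K\vee S^2$, placing the new
2-cell in the $i$-th subcomplex only, and let $\iota\in\pi_2(K')$ be the class
of the new sphere. Let $u,v:K'\to K$ be the identity on $K$, and let them be
given on $S^2$ by $b$ and by the constant map respectively. Both are morphisms
of covers. They agree on the 1-skeleton, so they induce the same map on $I_n$.
For $\xi=(a+\iota)\circ\alpha$, naturality gives
$$
\Phi((a+b)\circ\alpha)=u_*\Phi(\xi)=v_*\Phi(\xi)=\Phi(a\circ\alpha).
$$
Thus $\alpha_*$ is well defined on $P(\bar K)$. By naturality again,
$$
\alpha_*(q(f))=\Phi(\bar f\circ\alpha)=f_*\Phi(\alpha),
$$
which is (\ref{bm}).

Finally, consider a wedge of $n$ two-spheres with inclusions
$\iota_1,\dots,\iota_n$. Let $\rho_i$ be the endomorphism of $\pi_n$ of this
wedge induced by collapsing the $i$-th sphere. Only products of weight at most
$n-1$ contribute to $\pi_n$ in Hilton's theorem. Each of them omits some
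$\iota_i$, so its summand is fixed by $\rho_i$. The $\rho_i$ commute, and
hence $\prod_i(1-\rho_i)=0$. Apply this operator to
$(\iota_1+\dots+\iota_n)\circ\alpha$, map the wedge to $K$ by
$a_1,\dots,a_n$, and apply $\Phi$. The result is (\ref{poly}).
\end{proof}

For $n=2$ the group $I_2(\bar S_2)$ is generated by $x_1$, so (\ref{bm}) shows
that $\Phi$ is the map in (\ref{gr}), up to sign. For $n=3$ the Hopf class
$\eta$ corresponds under (\ref{ident}) to $[x_1,x_2]^{\pm1}$. Hence, with a
fixed sign,
\begin{equation}\label{hopf}
\Phi(a\circ\eta)=[r_1,r_2]^{\pm1}\qquad\text{if $a$ represents } q(f),
\end{equation}
and the same holds for $\Psi$. The elements $a\circ\eta$ generate
$\pi_3(K)=\Gamma\pi_2(K)$. So $\Phi$ is, up to sign, the homomorphism of
\cite{BM}.

For $n=4,5$, every $\alpha$ has the form $\eta\circ\beta$ with
$\beta\in\pi_n(S^3)$ a suspension. Composition with $\beta$ is then additive,
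so $\alpha_*$ is quadratic. For instance, the word for the generator of
$\pi_4(S^2)$ recalled in \cite{BM} gives a well-defined quadratic map
$$
P(\bar K)\to I_4(\bar K),\qquad q(f)\mapsto[[r_1,r_2],[r_1,r_2r_3]].
$$

\subsection{}
The next two examples compare our maps with those of \cite{BM} and \cite{EM}.

\medskip\noindent
{\bf Example.} Let $n=3$ and let $F$ have rank at least two. Form each $K_i$
by attaching its own 2-cells along a basis of $F$. Then $R_i=F$, and
$$
I_3=F/\gamma_2(F),\qquad J_3=\gamma_2(F)/\gamma_3(F).
$$
The map $J_3\to I_3$ is zero, so the Baues--Mikhailov homomorphism vanishes.
The $K_i$ are contractible, so $\Psi$ maps onto $J_3\neq0$ by Theorem
\ref{exact}(2).

\medskip\noindent
{\bf Example.} Let $n=4$ and $K=W_1\vee W_2\vee W_3$. Here $W_m$ is a copy of
$\bar S_3$ with one 2-cell in each $K_i$, $i\neq m$. This is a partition, and
$F=F_1*F_2*F_3$ accordingly. Let $b_m$ generate $\pi_2(W_m)$, and consider the
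Whitehead product
$$
w=[[b_1,b_2],b_3]\in\pi_4(K).
$$
On $W_m\subseteq K_{(m)}$, the canonical map from $K$ to the colimit
$\mathcal X$ of \cite{EM} factors through the aspherical space
$B(F/\prod_{i\neq m}R_i)$. So it kills each $b_m$, and hence $w$. We show that
{\it $\Phi(w)$ has infinite order}. In particular $\Phi$ does not factor
through $\pi_4(K)\to\pi_4(\mathcal X)$.

The $K_I$ with $|I|\leq2$ are homotopy equivalent to graphs. The inclusion
$W_m\to K_{(m)}$ is a homotopy equivalence for $m\leq3$, and $K_{(4)}$ is
contractible. By Theorem \ref{exact}(2),
$$
J_4\cong\pi_4(W_1\vee W_2\vee W_3)\Big/\bigoplus_m\pi_4(W_m),
$$
and $\Psi(w)$ has infinite order by Hilton's theorem. Since $\pi_1(K)=1$, the
subgroup $J_4$ is central in $F/S_{[4]}$.

We now apply Theorem \ref{exact}(3) to the proper unions. It gives
$R_i\cap R_j=[R_i,R_j]$ and $R_1\cap R_2\cap R_3=S_{(4)}$. For $m\leq3$ it
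shows that $(\bigcap_{i\neq m}R_i)/S_{(m)}$ is central in $F/S_{(m)}$ and is
generated by one element $h_m\in F_m$. This element lies in $[R_i,R_j]$ for
all distinct $i,j\in(m)$. Consequently $C/S_{[4]}$ is normally generated by
the elements $[h_m,r]$, where $m\leq 3$ and $r$ is a relator of $K_m$. By the
two properties of $h_m$, these elements lie in every $S_{(i)}$. So they belong
to $J_4$, and being central they generate $C/S_{[4]}=\ker\{J_4\to I_4\}$.

Let $\rho_m$ be induced by collapsing $W_m$, and put
$\theta=(1-\rho_1)(1-\rho_2)(1-\rho_3)$. Each $[h_m,r]$ involves only two of
the free factors of $F$, so $\theta$ kills $\ker\{J_4\to I_4\}$. On the other
hand $\rho_mw=0$ for all $m$, so $\theta$ fixes $\Psi(w)$. Hence no nonzero
multiple of $\Psi(w)$ vanishes in $I_4$.

\section{Application to group homology}

\subsection{}
For three subcomplexes we can remove the hypothesis of Theorem \ref{exact}(2)
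at the cost of two additional terms. Write $K_{ij}=K_i\cup K_j$. With
$\{i,j,k\}=\{1,2,3\}$, put
$$
\mathcal V=\bigoplus_{i=1}^3\ker\{\pi_2(K_i)\to\pi_2(K_{ij})\oplus\pi_2(K_{ik})\},
$$
and let $\mathcal H$ be the group (\ref{H}). Homology has integer
coefficients.

\begin{theorem}\label{three}
For every partition $\bar K\in\mathcal K_3$ there is an exact sequence
$$
\mathcal V\to\frac{\pi_3(K)}{\sum_{i<j}\im\pi_3(K_{ij})}
\xrightarrow{\ \Psi\ }J_3(F,R_1,R_2,R_3)\to\mathcal H\to0.
$$
\end{theorem}

\begin{proof}
By (\ref{top}), $\ker\Psi=\partial\pi_2(L_2)$. The fibration $L_2\to L_1$ is a
pullback of the product of the end point maps
$K_{ij}^{[0,1]}\to K_{ij}\times K_{ij}$. It gives an exact sequence
$$
\bigoplus_{i<j}\pi_3(K_{ij})\to\pi_2(L_2)\to\bigoplus_i\pi_2(K_i)
\xrightarrow{\ \delta\ }\bigoplus_{i<j}\pi_2(K_{ij}),
$$
in which the $ij$-component of $\delta(a_1,a_2,a_3)$ is $\pm(a_i-a_j)$. The
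group $\pi_2(K_{ij})$ embeds in the group of cellular 2-chains of the
universal cover of $K_{ij}$. There the images of $\pi_2(K_i)$ and $\pi_2(K_j)$
are supported on disjoint sets of cells. Hence $\ker\delta=\mathcal V$. In
view of (\ref{faces}), the map $\partial$ induces the first arrow of the
theorem, and the sequence is exact at its second term.

To find the cokernel we pass to aspherical pieces, as is done in \cite{EM}.
Attach cells of dimension at least three to $K_i$ to get an aspherical complex
$X_i$, and let $X$ be the union of the $X_i$ along $K^1$. Then $X$ is a
3-partition with 2-skeleton $K$ and with the same groups $F,R_i$. By Theorem
\ref{exact}(2),
$$
J_3\cong\pi_3(X)\Big/\sum_{i<j}\im\pi_3(X_{ij}).
$$
For a connected CW-complex $Z$ with universal cover $\tilde Z$, Whitehead's
sequence \cite{Wh} gives a natural exact sequence
$$
\pi_3(Z^2)\to\pi_3(Z)\to H_3(\tilde Z)\to0.
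$$
Apply it to $X$ and to the $X_{ij}$. By naturality of $\Psi$, the cokernel of
$\Psi:\pi_3(K)\to J_3$ is
\begin{equation}\label{coker}
H_3(\tilde X)\Big/\sum_{i<j}\im H_3(\widetilde{X_{ij}}).
\end{equation}

The preimage of $X_i$ in $\tilde X$ is a connected aspherical complex with
fundamental group $R/R_i$, where $R=R_1R_2R_3$. The three preimages cover
$\tilde X$ and meet pairwise in one graph. The Mayer--Vietoris sequence, and
the same argument for $X_{ij}$, give
$$
H_3(\tilde X)=\bigoplus_iH_3(R/R_i),\qquad
H_3(\widetilde{X_{ij}})=H_3(R_iR_j/R_i)\oplus H_3(R_iR_j/R_j).
$$
The maps in (\ref{coker}) are induced by the inclusions
$R_iR_j/R_i\subseteq R/R_i$. So (\ref{coker}) is $\mathcal H$.
\end{proof}

\subsection{}
Every triple of normal subgroups of a free group comes from a partition in
$\mathcal K_3$. Formula (\ref{hopf}) describes the image of $\Psi$, so Theorem
\ref{three} has a purely group-theoretical consequence.

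\begin{cor}
Let $R_1,R_2,R_3$ be normal subgroups of a free group, and let $R=R_1R_2R_3$.
Let $N$ be the subgroup generated by $S_{[3]}$ and the commutators $[r,s]$
with $r\in R_1$, $s\in R_2$, $rs\in R_3$. Then
$$
\frac{[R_1,R_2]\cap[R_2,R_3]\cap[R_3,R_1]}{N}\cong
\bigoplus_{i=1}^3\frac{H_3(R/R_i)}{\im H_3(R_iR_j/R_i)+\im H_3(R_iR_k/R_i)}.
$$
\end{cor}

\noindent{\bf Example.} Both additional terms in Theorem \ref{three} are
needed. Let $F$ be free on $x,y,z$, and take
$$
R_1=[F,F],\qquad R_2=\langle x,y\rangle^F,\qquad R_3=\langle z\rangle^F.
$$
Then $R=F$, and the groups $F/R_2$ and $F/R_3$ are free. The groups
$R_1R_2/R_1$ and $R_1R_3/R_1$ are $\mathbb Z^2$ and $\mathbb Z$. Hence the
cokernel of $\Psi$ is $H_3(\mathbb Z^3)=\mathbb Z$.

Next let $K=\bar S_3\vee S^2$, with the additional 2-cell in $K_1$. Then
$\pi_3(K)=\mathbb Z^3$, and the images of the $\pi_3(K_{ij})$ span the summand
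$\mathbb Z$ belonging to the additional sphere. Since $J_3=\mathbb Z$, the
first arrow in Theorem \ref{three} is nonzero.

\end{document}
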